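\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Fetch}{\textsc{Fetch}}
\newcommand{\Connect}{\textsc{Connect}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Parallel Batch-Dynamic Graph Connectivity\\ with One Round of Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acar, Anderson, Blelloch and Dhulipala showed that the connectivity of an
$n$-vertex graph can be maintained under batches of updates with
$O(\lg n\lg(2+n/\Delta))$ expected amortized work per edge and $O(\lg^3 n)$
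depth w.h.p., where $\Delta$ is the average size of a deletion batch. Their
algorithm searches each of $O(\lg n)$ levels in $O(\lg n)$ rounds that
interleave doubling with spanning forest computations.

We give a simpler proof of their theorem, in which the search of a level has no
loop. Every small tree samples $O(\lg n)$ edges, the samples are linked, and
the trees that are still small are scanned in full. One elementary lemma shows
that the scan pays for itself. The same proof lowers the depth to $O(\lg^2 n)$
w.h.p., which answers a question of those authors.
\end{abstract}

\section{Introduction}

In the \defn{dynamic connectivity} problem, an undirected graph on $n$ fixed
vertices gains and loses edges, and we must report on request whether two
vertices are connected. Holm, de Lichtenberg and Thorup (HDT)~\cite{hdt} solved
it in $O(\lg^2 n)$ amortized time per update. In the \defn{batch-dynamic}
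version, updates and queries arrive many at a time. The aim is then to handle
each batch in polylogarithmic depth, and to spend less work per edge when the
batches are large.

Acar, Anderson, Blelloch and Dhulipala~\cite{aabd} achieved both aims by
parallelizing the HDT algorithm with a doubling search for replacement edges.
To reach their main theorem they interleave the doubling with spanning forest
computations, track the merged components in an auxiliary structure, postpone
changes to the forests until the search ends, and account for the work
component by component. This leaves two questions, the second of which they
pose.
\begin{enumerate}
\item \emph{Can the same bounds be obtained without an iterative search on each
level?}
\item \emph{Is depth $O(\lg^2 n)$ possible with the same work?}
\end{enumerate}
We answer both with one short algorithm.

\begin{theorem}\label{thm:main}
There is a Las Vegas parallel batch-dynamic connectivity structure for an
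initially edgeless graph on $n$ vertices with the following costs. Updates take
$O(\lg n\lg(2+n/\Delta))$ expected amortized work per inserted or deleted edge,
where $\Delta$ is the average size of the deletion batches. A batch of
insertions has depth $O(\lg n)$ and a batch of deletions has depth
$O(\lg^2 n)$, both w.h.p. A batch of $k$ queries takes $O(k\lg(2+n/k))$
expected work and $O(\lg n)$ depth w.h.p.
\end{theorem}

This is the main theorem of~\cite{aabd}, with $\lg^2 n$ in place of $\lg^3 n$.
That paper writes $\lg(1+n/x)$ for our $\lg(2+n/x)$. The two agree up to a
constant for $x\le n$, and for larger $x$ the factor is understood there to be
constant. As in~\cite{aabd}, we do not count the one-time creation of the empty
structure, which takes $O(n\lg n)$ work. The algorithm does not need to know
$\Delta$.

\subsection{Technical Overview}

We keep the levels of the HDT algorithm. Trees on level $i$ have at most $2^i$
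vertices, and an edge inside a tree of at most half that size may be pushed down
one level. A batch of deletions breaks the trees into pieces, which must be
reconnected level by level.

\myparagraph{Searching a level}
Every small piece samples $O(\lg n)$ of its level-$i$ edges, and we link a
spanning forest of the samples. Every tree that is still small then reads all of
its level-$i$ edges. We push down those that stay inside a tree, and link a
spanning forest of the others. This ends the search.

\myparagraph{Paying for the search}
A piece that gets linked charges its sample to the link, and $k$ deletions cause
at most $k$ links over all levels together. A piece that does not get linked is
scanned, which costs more than its sample. Finally, at least half of what the
scan reads is pushed down, except with probability $n^{-2}$
(Lemma~\ref{lem:sample}). This is the only nontrivial estimate in the proof.

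\myparagraph{Batch bounds}
A level makes a constant number of calls to the underlying dynamic trees. The
depth bound is then immediate, and the dependence on $\Delta$ follows by adding
up one linear bound. We use the same external tools as~\cite{aabd}, and none of
its lemmas.

\section{Preliminaries}

Throughout, $n\ge2$, $\lg=\log_2$ and $L=\lceil\lg n\rceil$. The graph is
simple, batches contain no duplicates, inserted edges are absent and deleted
edges are present. The answers to queries depend only on the graph, so we may
regard the sequence of batches as fixed.

\myparagraph{Model}
We use the fork-join model of~\cite{aabd,tdb}, in which a thread may fork any
number of children and compare-and-swap is available. \defn{Work} is the total
number of instructions and \defn{depth} is the longest chain of dependent
instructions. A bound holds \defn{w.h.p.} if for every constant $a$ it holds
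with probability $1-n^{-a}$, with a hidden constant depending on $a$.

\myparagraph{Parallel Primitives}
On an input of size $x=O(n^2)$, each of the following takes $O(x)$ expected
work and $O(\lg n)$ depth w.h.p.: prefix sums and filtering, grouping by key
(semisorting)~\cite{semisort}, a batch of dictionary operations~\cite{gmv}, and
finding a spanning forest of a multigraph~\cite{hz}.\footnote{For a static
routine whose failure probability is stated in terms of $x$, restart any run
that exceeds its $O(\lg x)$ depth budget. Then $O(\lg n/\lg x)$ runs suffice
w.h.p.}

\myparagraph{A Useful Inequality}
For $x>0$ and $h\ge1$ we have $2+n/x\le 2^h(1+n/(x2^h))$. Since
$\lg(1+y)\le 2y$ for $y\ge0$,
\begin{equation}\label{eq:linear}
x\lg(2+n/x)\le xh+2n/2^h .
\end{equation}
We call an operation of size $x$ \defn{efficient} if it has depth $O(\lg n)$
w.h.p.\ and expected work $O(xh+n/2^h)$ for every integer $h\ge1$, with a
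constant independent of $h$. Taking $h=\lceil\lg(2+n/x)\rceil$ shows that this
work is $O(x\lg(2+n/x))$.

\subsection{Batch-Dynamic Trees}

\begin{theorem}[Tseng, Dhulipala and Blelloch~\cite{tdb}]\label{thm:ett}
A forest with $n$ weighted vertices can be maintained as a collection of Euler
tours, each stored in a cyclic skip list whose nodes hold partial sums of the
weights. A batch of $x\le n$ links that create no cycle, cuts, weight changes or
representative queries takes $O(x\lg(2+n/x))$ expected work and $O(\lg n)$ depth
w.h.p. Two vertices have the same representative exactly when they are in the
same tree.
\end{theorem}

By~\eqref{eq:linear} these operations are efficient, once repeated queries are
removed by semisorting. We always rename a representative by the first position
at which it occurs in the batch. No decision of our algorithm will then depend
on the random heights in the skip lists, so Theorem~\ref{thm:ett} applies
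conditionally on all the other random choices.

\subsection{The Levels of the HDT Algorithm}

We maintain a forest $F$ in the graph, whose edges are the \defn{tree edges}.
Every edge of the graph has a \defn{level} in $\{1,\dots,L\}$. Let $F_i$ be the
forest on all $n$ vertices formed by the tree edges of level at most $i$, so
that $F_0$ has no edges and $F_L=F$. Between batches the following
hold~\cite{hdt}.

\begin{invariant}\label{inv:size}
Every tree of $F_i$ has at most $2^i$ vertices.
\end{invariant}
\begin{invariant}\label{inv:span}
The endpoints of every level-$i$ edge are connected in $F_i$.
\end{invariant}

An edge is inserted at level $L$. Afterwards its level changes only when it is
\defn{pushed} from some level $i$ to level $i-1$.

\section{A Parallel Algorithm}

\myparagraph{Data Structures}
Each $F_i$ is stored as in Theorem~\ref{thm:ett}. For each vertex $v$, an array
$A_i[v]$ has one \defn{entry} for each level-$i$ edge at $v$, whether or not it
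is a tree edge. The entry \defn{leads to} the other endpoint of the edge. In
$F_i$, the vertex $v$ has weight $(1,|A_i[v]|)$. Adding or removing a batch of
edges at one level is efficient, up to $O(1)$ amortized work per edge for
resizing (Appendix~\ref{app:arrays}). We use two subroutines.

$\Connect(i,X)$ takes a set $X$ of level-$i$ edges. It replaces their endpoints
by representatives in $F_i$ and computes a spanning forest of the resulting
multigraph. It marks the edges of this forest as tree edges, links them into
$F_i$, and returns them. Afterwards the endpoints of every edge of $X$ are
connected in $F_i$. This is an efficient operation of size $|X|$.

$\Fetch(i,U,s)$ takes a set $U$ of edges and an integer $s\ge1$. Call a tree of
$F_i$ \defn{touched} if it contains an endpoint of an edge of $U$. Call a set of
vertices \defn{small} if it has at most $2^{i-1}$ elements, and \defn{large}
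otherwise. The \defn{list} of a touched tree $T$ is the concatenation of its
arrays $A_i[v]$ in tour order, starting from the first endpoint in $U$ that lies
in $T$. Its length $d(T)$ is less than $n^2$. For every small touched tree with
$d(T)>0$, \Fetch{} divides the list into consecutive blocks of length
$\lceil d(T)/s\rceil$, the last possibly shorter. It returns one uniformly
random entry from each block, independently.

\begin{lemma}\label{lem:fetch}
From a list of length $d$, \Fetch{} returns at most $\min(s,d)$ entries, and all
of them if $s\ge d$. It misses any fixed set of more than $d/8$ entries with
probability at most $e^{-s/16}$. It is an efficient operation whose size is
$|U|$ plus the number of entries returned.
\end{lemma}
\begin{proof}
There are at most $\min(s,d)$ blocks. If $s\ge d$, the block length $b$ is $1$
and nothing is missed. Otherwise $b\le 2d/s$, and a set with $y_j$ entries in
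block $j$ is missed with probability at most
$\prod_j(1-y_j/b)\le e^{-d/(8b)}\le e^{-s/16}$. The implementation is a walk up
and down the skip lists, given in Appendix~\ref{app:fetch}.
\end{proof}

\subsection{Connectivity Queries}

By Invariant~\ref{inv:span}, $F_L$ has the same components as the graph. We
answer a batch of $k$ queries by comparing representatives in $F_L$, which is an
efficient operation of size $k$.

\subsection{Inserting Batches of Edges}

To insert a batch $U$, we add its edges at level $L$ and call $\Connect(L,U)$.
Invariant~\ref{inv:span} is restored by \Connect, and Invariant~\ref{inv:size}
holds because $2^L\ge n$. This is an efficient operation of size $|U|$.

\subsection{Deleting Batches of Edges}

Algorithm~\ref{alg:delete} is the whole deletion procedure. It makes one
\defn{pass} per level. The set $R$ collects the new tree edges, so that they can
be linked into the higher forests when these are reached.

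\begin{algorithm}[ht]
\caption{Deleting a batch of edges, with sample size $s=128L$}\label{alg:delete}
\begin{algorithmic}[1]
\Procedure{BatchDelete}{$U$}
\State $R\gets\emptyset$
\For{$i=1,\dots,L$}
  \State Remove the level-$i$ edges of $U$ from the arrays, and cut
         $U\cap F_i$ from $F_i$\label{l:cut}
  \State Link $R$ into $F_i$\label{l:link}
  \State $R\gets R\cup\Connect(i,\Fetch(i,U,s))$\label{l:sample}
         \Comment{Sample}
  \State $X\gets$ the edges returned by $\Fetch(i,U,n^2)$\label{l:scan}
         \Comment{Scan}
  \State $P\gets$ the edges of $X$ with both endpoints in one tree of $F_i$
  \State Move $P$ to level $i-1$, and link its tree edges into
         $F_{i-1}$\label{l:push} \Comment{Push}
  \State $R\gets R\cup\Connect(i,X\setminus P)$\label{l:finish}
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:delete} creates no cycles, restores both invariants, and ends
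with $|R|\le|U|$. In pass $i$, at any time after Line~\ref{l:link}, a level-$i$
edge between distinct trees of $F_i$ joins two touched trees, at least one of
which is small.
\end{lemma}
\begin{proof}
Write $F_i^\circ$ for $F_i$ before the batch. We show by induction that after
pass $i$ the invariants hold up to level $i$, that
$F_i=(F_i^\circ\setminus U)\cup R$, and that each tree of $F_i$ lies inside a
tree of $F_i^\circ$. This is trivial for $i=0$.

Earlier passes do not affect the level-$i$ edges. So
Lines~\ref{l:cut}--\ref{l:link} make $F_i$ the union of $F_{i-1}$ and the
surviving level-$i$ tree edges. The latter edges remain acyclic when the trees
of $F_{i-1}^\circ$ are contracted, and each tree of $F_{i-1}$ lies inside one of
those trees. Hence the union is a forest. Every edge linked into $F_i$ in this
pass had level at most $i$ before the batch, so its endpoints are in one tree of
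$F_i^\circ$. Thus the trees of $F_i$ stay inside those of $F_i^\circ$, which
gives Invariant~\ref{inv:size} at level $i$.

A level-$i$ edge between distinct trees of $F_i$ joins two proper parts of one
tree of $F_i^\circ$. Some edge of $F_i^\circ$ leaves each part, and that edge
must have been deleted, so both parts are touched. They have at most $2^i$
vertices together, so one is small. This proves the last statement of the lemma.
In particular, every such edge present at Line~\ref{l:scan} is in
$X\setminus P$, and Line~\ref{l:finish} restores Invariant~\ref{inv:span} at
level $i$.

Line~\ref{l:push} pushes all level-$i$ edges inside each scanned tree, including
its tree edges. That tree therefore becomes a tree of $F_{i-1}$. It is small,
and it contains both endpoints of the edges pushed from it. The other trees of
$F_{i-1}$ do not change, so both invariants continue to hold at level $i-1$. For
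$i=1$ a small tree is a single vertex, and nothing is pushed.

At the end, each tree of $F_L$ lies inside a tree of $F_L^\circ$, so
$|F_L|\le|F_L^\circ|$. Since $R$ is disjoint from $F_L^\circ$, this gives
$|R|\le|U|$.
\end{proof}

\subsection{Cost Bounds}

We first show that the scan is paid for by pushes. The idea is that a piece with
many outgoing edges left after sampling must have sampled edges to many
different places, and a forest has room for few such pieces.

\begin{lemma}\label{lem:sample}
Fix the state just before Line~\ref{l:sample} of a pass, and let $D$ be the
number of entries returned in Line~\ref{l:scan}. Then $D\le4|P|$ with
probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
Call the touched trees before Line~\ref{l:sample} \defn{pieces}, and the touched
trees after it \defn{groups}. By Lemma~\ref{lem:correct}, every entry of a piece
leads to a piece, and the groups are the components that the pieces form under
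the sampled edges. Let $S$ be the set of pieces in small groups, so that
$D=\sum_{c\in S}d(c)$. The edges of $X\setminus P$, which we call
\defn{crossing}, are those that join a small group to another group. An edge has
only two entries, so it suffices to show that at most $D/4$ edges are crossing.

\emph{The random event.} Order the pieces by increasing $d(c)$, breaking ties
arbitrarily. For a small piece $c$, the \defn{$c$-groups} are the components
that the pieces form under the samples of all pieces other than $c$. An entry of
$c$ is \defn{upward} if it leads to a later piece or to a large $c$-group.
Neither notion depends on the sample of $c$. For a family $\cF$ of at most seven
$c$-groups, let $Y_{c,\cF}$ be the set of upward entries of $c$ that lead
outside $\cF$. There are at most $n$ choices of $c$, and at most $n^7+1\le n^8$
families for each. By Lemma~\ref{lem:fetch}, except with probability
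$n^9e^{-8L}\le n^{-2}$,
\begin{equation}\label{eq:hit}
\text{$c$ samples an entry of $Y_{c,\cF}$ whenever $|Y_{c,\cF}|>d(c)/8$.}
\end{equation}
Assume~\eqref{eq:hit} from now on.

Every crossing edge has an upward entry at some piece of $S$. If both of its
ends are in $S$, take the earlier piece. Otherwise it goes from some $c\in S$ to
a large group. That group contains no edge sampled by $c$, so it is a large
$c$-group. It remains to count the upward entries of crossing edges at pieces of
$S$. Call $c\in S$ \defn{busy} if its sampled upward entries lead to at least
eight distinct $c$-groups.

\emph{Pieces that are not busy.} Let $\cF$ consist of the $c$-groups reached by
the sampled upward entries of such a piece $c$. No entry of $Y_{c,\cF}$ is
sampled, so $|Y_{c,\cF}|\le d(c)/8$ by~\eqref{eq:hit}. All members of $\cF$ lie
inside the group of $c$, so $Y_{c,\cF}$ contains every upward entry of $c$ whose
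edge is crossing. These pieces contribute at most $D/8$ in total.

\emph{Busy pieces.} Let each busy piece $c$ select eight sampled upward entries
that lead to distinct $c$-groups. These $c$-groups lie inside the group of $c$,
which is small, so the selected entries lead to later pieces of $S$. Thus each
selected edge is selected only by its earlier end.

The selected edges form a forest on $S$. Indeed, suppose they contain a cycle,
and let $c$ be its earliest piece. The two cycle edges at $c$ were selected by
$c$, and the remaining ones were sampled by other pieces. So those two edges
lead to the same $c$-group, a contradiction.

Root this forest and assign each edge to its child end. Distinct edges are
assigned to distinct pieces of $S$, and an edge selected by $c$ is assigned to a
piece $c'$ with $d(c')\ge d(c)$. Hence $8\sum_{c\text{ busy}}d(c)\le D$, and the
busy pieces also contribute at most $D/8$.
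\end{proof}

\begin{lemma}\label{lem:cost}
A batch of $k\ge1$ deletions has depth $O(\lg^2 n)$ w.h.p. If it performs $p$
pushes, then for every integer $h\ge1$ its expected work, apart from resizing,
is
\[
O\bigl(h\,(kL+\E[p])+Ln/2^h\bigr).
\]
\end{lemma}
\begin{proof}
In pass $i$, let $\sigma_i$ entries be sampled, $r_i$ edges be linked by
Line~\ref{l:sample}, $D_i$ entries be scanned, and $p_i$ edges be pushed. Since
$|R|\le k$, the pass consists of $O(1)$ efficient operations of size
$O(k+\sigma_i+D_i)$. This gives the depth bound.

At most $2r_i$ pieces are incident to an edge linked by Line~\ref{l:sample}, and
each of them samples at most $s$ entries. Every other small piece is a small
group by itself, and is scanned in full. So $\sigma_i\le 2sr_i+D_i$, where
$\sum_i r_i\le|R|\le k$. Since $D_i<n^2$ always holds, Lemma~\ref{lem:sample}
gives $\E[D_i]\le4\E[p_i]+1$. As $s=O(L)$, the $O(L)$ operations have expected
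total size $O(kL+\E[p])$. Adding up their costs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness, the query bound and the depth bounds have been shown above.
Consider any sequence of batches that inserts $m$ edges and deletes $K\le m$
edges. Insertions take $O(mL)$ expected work. Each inserted edge is pushed fewer
than $L$ times, so there are at most $mL$ pushes, and resizing also costs
$O(mL)$. This is the whole cost if $K=0$. Otherwise there are $K/\Delta$
deletion batches. Apply Lemma~\ref{lem:cost} to all of them with the same value
$h=\lceil\lg(2+n/\Delta)\rceil$, for which $n/2^h\le\Delta$. The total expected
work is
\[
O\Bigl(h(KL+mL)+\frac{K}{\Delta}\cdot L\Delta\Bigr)
=O\bigl((m+K)\lg n\,\lg(2+n/\Delta)\bigr).\qedhere
\]
\end{proof}

\section{Related Work}

\myparagraph{Parallel Batch-Dynamic Connectivity}
The closest work is~\cite{aabd}. From it we take the insertion procedure, the
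bottom-up treatment of a deletion batch with replacement edges carried upward,
the adjacency arrays, and the idea of retrieving edges by descending a skip
list. The search of a level and its analysis are different. De Man et
al.~\cite{cf} obtain linear space, with $O(\lg^2 n)$ amortized work per update
and $O(\lg^3 n)$ depth. Anderson and Blelloch~\cite{ab} give deterministic
batch-dynamic trees and apply them to connectivity in bounded-degree graphs.

\myparagraph{Sampling for Replacement Edges}
The levels, and paying for a search by pushes, are due to HDT~\cite{hdt}.
Sampling first and scanning only on failure goes back to Henzinger and
King~\cite{hk}, and was refined by Henzinger and Thorup~\cite{ht},
Thorup~\cite{thorup} and Huang et al.~\cite{hhkpt}. Charging a successful sample
to the deletion also comes from this line of work. These sequential algorithms
examine one cut at a time, so an unsuccessful sample directly indicates that the
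cut is sparse. In a batch, the trees to be scanned are themselves created by the
samples, which is why Lemma~\ref{lem:sample} is needed.

\myparagraph{Sampling at Every Vertex}
Static connectivity codes sample a few edges per vertex, link them, and then
finish outside the largest component~\cite{afforest,connectit}. Holm et
al.~\cite{kout} and Chen and Chen~\cite{chen} bound the total number of edges
between the components of such a sample of a simple graph. The latter paper also
charges each edge of a rooted forest, weighted by its smaller end degree, to the
child, as we do for busy pieces. Lemma~\ref{lem:sample} differs in allowing
loops and parallel edges, and in being relative to the volume of the small
components alone. It is close in spirit to the degree-based sampling of Spielman
and Teng~\cite{st}. We use none of these results.

\section{Discussion}

One round of sampling can replace the iterative search on each level. This
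shortens the proof of the batch bounds and removes a factor of $\lg n$ from the
depth. The price is that the search itself is randomized, whereas
in~\cite{aabd} randomness enters only through the primitives. It would be
interesting to know whether depth $O(\lg^2 n)$ is possible with a deterministic
search, or with the linear space of~\cite{cf}.

\begin{thebibliography}{99}\small
\bibitem{aabd} U.~A. Acar, D.~Anderson, G.~E. Blelloch, and L.~Dhulipala.
Parallel batch-dynamic graph connectivity. In \emph{SPAA}, 2019.
arXiv:1903.08794.
\bibitem{ab} D.~Anderson and G.~E. Blelloch. Deterministic and work-efficient
parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023.
\bibitem{chen} Yanyu Chen and Yu Chen. Two choices suffice: $k$-out sampling
leaves $O(n/k)$ intercomponent edges for $k\ge2$. arXiv:2610.42067, 2026.
\bibitem{cf} Q.~De~Man, L.~Dhulipala, A.~Karczmarz, J.~{\L}\c{a}cki, J.~Shun,
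and Z.~Wang. Towards scalable and practical batch-dynamic connectivity.
\emph{PVLDB}, 18(3). arXiv:2411.11781, 2024.
\bibitem{connectit} L.~Dhulipala, C.~Hong, and J.~Shun. ConnectIt: A framework
for static and incremental parallel graph connectivity algorithms.
\emph{PVLDB}, 14(4), 2020.
\bibitem{gmv} J.~Gil, Y.~Matias, and U.~Vishkin. Towards a theory of nearly
constant time parallel algorithms. In \emph{FOCS}, 1991.
\bibitem{semisort} Y.~Gu, J.~Shun, Y.~Sun, and G.~E. Blelloch. A top-down
parallel semisort. In \emph{SPAA}, 2015.
\bibitem{hz} S.~Halperin and U.~Zwick. Optimal randomized EREW PRAM algorithms
for finding spanning forests. \emph{J. Algorithms}, 39(1), 2001.
\bibitem{hk} M.~R. Henzinger and V.~King. Randomized fully dynamic graph
algorithms with polylogarithmic time per operation. \emph{J. ACM}, 46(4), 1999.
\bibitem{ht} M.~R. Henzinger and M.~Thorup. Sampling to provide or to bound:
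With applications to fully dynamic graph algorithms. \emph{Random Structures \&
Algorithms}, 11(4), 1997.
\bibitem{hdt} J.~Holm, K.~de~Lichtenberg, and M.~Thorup. Poly-logarithmic
deterministic fully-dynamic algorithms for connectivity, minimum spanning tree,
2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.
\bibitem{kout} J.~Holm, V.~King, M.~Thorup, O.~Zamir, and U.~Zwick. Random
$k$-out subgraph leaves only $O(n/k)$ inter-component edges. In \emph{FOCS},
2019. arXiv:1909.11147.
\bibitem{hhkpt} S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie, and M.~Thorup.
Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time.
\emph{TheoretiCS}, 2023. arXiv:1609.05867.
\bibitem{st} D.~A. Spielman and S.-H. Teng. Spectral sparsification of graphs.
\emph{SIAM J. Comput.}, 40(4), 2011.
\bibitem{afforest} M.~Sutton, T.~Ben-Nun, and A.~Barak. Optimizing parallel
graph connectivity computation via subgraph sampling. In \emph{IPDPS}, 2018.
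\bibitem{thorup} M.~Thorup. Near-optimal fully-dynamic graph connectivity. In
\emph{STOC}, 2000.
\bibitem{tdb} T.~Tseng, L.~Dhulipala, and G.~E. Blelloch. Batch-parallel Euler
tour trees. In \emph{ALENEX}, 2019. arXiv:1810.10738.
\end{thebibliography}

\appendix

\section{Data Structures}\label{app:arrays}

A dictionary maps each edge to a record holding its level, whether it is a tree
edge, and the positions of its two entries. To add or remove a batch of edges at
level $i$, we first group their entries by vertex. New entries are appended to
$A_i[v]$. To remove $x$ entries from $A_i[v]$, we move the survivors among its
last $x$ entries into the holes that precede these last $x$ positions, pairing
them by prefix sums and updating their records. Arrays are resized by doubling
and halving, at $O(1)$ amortized work per entry. One batch of weight changes in
$F_i$ completes the operation. Apart from resizing, this is efficient, and
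resizing has depth $O(\lg n)$.

\section{Additional Tree Operations}\label{app:fetch}

Here we implement \Fetch, which completes the proof of Lemma~\ref{lem:fetch}.

\myparagraph{The Skip Lists}
A tour in~\cite{tdb} has one element per vertex and two per edge, so a forest
has at most $3n$ elements. Every element has a node on layer $0$. An element
with a node on layer $j$ has one on layer $j+1$ with probability $1/2$,
independently. A node covers the interval of the tour from its element up to,
but excluding, the next element on the same layer, and stores the total weight
of that interval. Its children are the nodes one layer below that lie in the
interval. We regard the nodes on the top layer of a tour as siblings.

\myparagraph{Fetching}
One batch of representative queries and a semisort find the first endpoint $v$
in each touched tree. We walk up from $v$, adding the weights of siblings along
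the way. This yields the size of the tree, the length of its list, and the
interval of list positions covered by each top node, counted cyclically from
$v$. For each small tree we draw one position per block and store these
positions in an array, allocated by prefix sums.

We then walk down, entering in parallel just those children whose interval
contains a drawn position. This test takes constant time. A cyclic interval is a
union of at most two ordinary intervals. An ordinary interval that meets three
blocks contains a whole block, and for any other we inspect at most two drawn
positions. On reaching a vertex, we read its drawn entries in parallel. They
belong to consecutive blocks.

\myparagraph{Cost}
Let $x$ be $|U|$ plus the number of entries returned. The walks visit only the
ancestors of $O(x)$ vertices and the siblings of those ancestors, each $O(1)$
times. These vertices are the starting endpoints and the owners of the drawn
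entries, so they are independent of the heights.

Fix one of them, and condition on which elements reach layers $0,\dots,j$. The
siblings of its ancestor on layer $j$ extend in each direction at most to the
first element that reaches layer $j+1$. Their number is therefore dominated by a
sum of two geometric variables of constant mean. So the lowest $h$ layers
contribute $O(xh)$ expected work, and all higher layers together have only
$O(n/2^h)$ nodes in expectation. There are $O(\lg n)$ layers w.h.p., and by a
Chernoff bound the sibling counts along every path sum to $O(\lg n)$ w.h.p.
This bounds the depth, so \Fetch{} is efficient. \qed

\end{document}
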